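# Exact strong-coupling ground states of population imbalanced Fermi gases in a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full many-body ground state of an attractive Fermi gas in a two-dimensional optical lattice (2DOL), with two lattice dimensions and one continuum dimension, in the limit of strong attraction. Starting from the Bethe-ansatz solution of one tube, we derive the limiting Hamiltonian at arbitrary hopping $t$. It describes impenetrable pairs confined to their tubes, and unpaired atoms whose hopping carries a sign set by the pair positions. For a small, closed Fermi surface, we prove that its energy is asymptotically the Maxwell construction between a Tonks-Girardeau gas and an ideal Fermi gas, uniformly in the polarization. Above a vanishingly small polarization, pairs and unpaired atoms segregate. This excludes a homogeneous polarized superfluid, and any pair density wave in which the two overlap. For a widely open Fermi surface, coexisting phases can differ in linear density only by $O(\sqrt t)$. The strong-coupling gas thus separates at large $t$ and small lattice constant, where mean-field theory finds a polarized superfluid at moderate coupling.

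## I. Introduction

A Fermi gas in a 2DOL forms an array of tubes coupled by tunneling. The hopping $t$, lattice constant $d$, attraction $U<0$ and polarization $p$ are all tunable, and imbalanced gases have been studied in this geometry from isolated tubes to the dimensional crossover [1].

Sun and Chen [2] mapped the ground states of this system using mean-field equations and stability conditions. They found a stable polarized superfluid (pSF) only in a small region with a closed Fermi surface, adjoined by a pair density wave (PDW) in the bosonic regime. Over most of the imbalanced phase diagram their solution is unstable, and they left the ground state undetermined. Phase separation and Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) order were named as candidates.

Other treatments of the array use mean-field theory with modulated order [3], or expand in the tunneling about the exact solution of a tube [4]. For a single tube, the strongly attractive gas is known to reduce to hard-core dimers and free atoms [5–8]. Closest to our low-density result is Ref. [9], on bosons confined to tubes and fermions that hop between them. Treating their mutual interaction in mean field, it found a first-order transition out of the pure Fermi gas. We know of no earlier determination of the strong-coupling ground state of the array that is nonperturbative in $t$ and free of a variational ansatz.

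In this paper, we give one in both asymptotic regimes of the parameter

$$
\zeta=\frac{nd^2}{\sqrt{2mt}}=\frac{(k_Fd)^2}{3\pi^2\sqrt{t/E_F}},
$$

where $n=k_F^3/3\pi^2$ is the total density. The noninteracting majority Fermi surface is closed for $\zeta\ll1$ and open for $\zeta\gg1$. We find that for $\zeta\ll1$ the gas segregates, and we obtain its equation of state and coexistence densities (Theorem 1). For $\zeta\gg1$ the relative density jump across any coexistence region vanishes (Theorem 2).

We take two results for a single tube, (G1) and (G2) below, from the Bethe-ansatz literature, where they rest on the usual string classification. They are used only to connect finite $U$ to the limiting Hamiltonian. All other steps are proved here. The idea of deriving segregation from Berezin-Li-Yau bounds [10] is due to Freericks, Lieb and Ueltschi [11]. We also adapt the Dyson lemma with a momentum cutoff [12] and the local exclusion principle [13].

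## II. Theoretical formalism

### A. General theory

We set $\hbar=2m=1$, label the tubes by $r\in\mathbb Z^2$, and write $|A|^2=A^\dagger A$ for operators. The model of Ref. [2] is

$$
H=\sum_\sigma\int dz\Big[\sum_r|\partial_z\psi_{r\sigma}|^2+t\sum_{\langle rr'\rangle}|\psi_{r\sigma}-\psi_{r'\sigma}|^2\Big]-g\sum_r\int dz\,n_{r\uparrow}n_{r\downarrow},\tag{1}
$$

with $g=|U|/d^2$. The free dispersion is $\epsilon_{\mathbf k}=k_z^2+2t(2-\cos k_x-\cos k_y)$. The fields vanish outside a box $\Lambda$. The volume $|\cdot|$ of a region is the total tube length in it.

A dimer in one tube has relative wave function $\propto e^{-\kappa|z|}$ and binding energy $E_b=2\kappa^2$, where $\kappa=g/4$. We define

$$
H_g=H+(E_b-8t)N_\downarrow,\qquad N_B=N_\downarrow,\qquad N_F=N_\uparrow-N_\downarrow .
$$

The corresponding densities are $n_B=nd^2(1-p)/2$ and $n_F=nd^2p$. Let $e_g(n_B,n_F)$ be the ground-state energy density of $H_g$ in the thermodynamic limit. Let $P_g(\mu,\nu)$ be minus that of $H_g-\mu N_F-\nu N_B$. These functions are convex and are Legendre transforms of each other.

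We use the following facts about the Hamiltonian $h$ of one tube, without transverse terms.

**(G1)** [5,6] For $n_\uparrow\ge n_\downarrow$, the ground-state energy density is $\int k^2\rho_1+\int(2\lambda^2-E_b)\rho_2$. The nonnegative root densities obey $\int\rho_1=n_F$, $\int\rho_2=n_B$ and, on their supports,

$$
\rho_1=\frac1{2\pi}-a_1*\rho_2,\qquad \rho_2=\frac1\pi-a_1*\rho_1-a_2*\rho_2,
$$

where $a_j(x)=j\kappa/[\pi(x^2+j^2\kappa^2)]$.

Hence $\rho_1\le1/2\pi$ and $\rho_2\le1/\pi$. The energy density is therefore at least $-E_bn_B+e_0$, with

$$
e_0=\frac{\pi^2}{6}n_B^3+\frac{\pi^2}{3}n_F^3 .\tag{2}
$$

Copies of a hard-wall segment form a trial state for the infinite tube. So a segment of length $w$ containing $N$ atoms satisfies, for all $g$ and an absolute constant $c>0$,

$$
h+E_bN_\downarrow\ge E_b(N_\downarrow-N_\uparrow)_++cN^3/w^2 .\tag{3}
$$

**(G2)** [5–8] Fix a hard-wall tube and $N_\uparrow\ge N_\downarrow$. The levels of $h+E_bN_\downarrow$ that stay bounded as $g\to\infty$ are the Bethe states with $N_B$ two-strings $\lambda_a\pm i\kappa$ and $N_F$ real momenta $k_j$. Their scattering is factorized, and atom-dimer scattering is reflectionless. The atom-dimer transmission amplitude, the dimer-dimer amplitude and the wall amplitudes all tend to $-1$.

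These levels thus converge to those of two free fermion species of masses $2m$ and $m$. If $\Phi$ is a free eigenfunction, the corresponding eigenvector approaches, up to normalization,

$$
\int\Phi(Y,z)\prod_{a<a'}\mathrm{sgn}(Y_a-Y_{a'})\prod_aB^\dagger(Y_a)\prod_is(z_i)\psi^\dagger_\uparrow(z_i)|0\rangle .\tag{4}
$$

Here $B^\dagger(Y)$ creates a dimer at $Y$, and $s(z)=(-1)^{\#\{a:Y_a<z\}}$.

The factor $s$ can be checked directly. For majority atoms at $x_1,x_2$ and a minority atom at $y$, put $\theta_i=\mathrm{sgn}(x_i-y)$. Then

$$
\theta_2e^{-\kappa|x_1-y|}-\theta_1e^{-\kappa|x_2-y|}+(\theta_1-\theta_2)e^{-\kappa|x_1-x_2|}
$$

is an exact solution of energy $-E_b$. It changes sign when the unpaired atom passes the dimer.

### B. Strong-coupling limit

The sign $s$ drops out of the energy of one tube, but it enters the hopping. Let $f_r$ and $c_r$ be fermion fields for the pairs and the unpaired atoms, and define

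$$
H_\infty=\int dz\Big[\sum_r\Big(\tfrac12|\partial_zf_r|^2+|\partial_zc_r|^2\Big)+t\sum_{\langle rr'\rangle}|s_rc_r-s_{r'}c_{r'}|^2\Big],\tag{5}
$$

with $s_r(z)=\exp(i\pi\int^zf_r^\dagger f_r)$. Its energy density and pressure are denoted by $e_\infty$ and $P_\infty$.

**Proposition 1.** *For every $t>0$ and $n_B,n_F\ge0$, $e_g(n_B,n_F)\to e_\infty(n_B,n_F)$ as $g\to\infty$. The thermodynamic limit is taken first.*

*Proof.* **Fixed box and particle numbers.** Write $H_g=A_g+V$, where $A_g$ is the sum of $h+E_bN_\downarrow$ over the tubes. The transverse part $V$ is bounded uniformly in $g$. Discarding the levels of $A_g$ above a large energy $E$ changes the ground-state energy by $O(\|V\|^2/E)$. By Eq. (3) and (G2), it remains to find the limiting matrix elements of $V$ between products of the states (4).

It suffices to use the dense set of $\Phi$ supported where all axial coordinates are distinct. There are three contributions:

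- The diagonal terms give $4tN_F$.
- A hop of an unpaired atom from $r$ to $r'$ acquires the factor $s_rs_{r'}$.
- A hop of a member of a dimer leaves a minority atom far from all majority atoms in its tube. Its overlap with the states (4) tends to zero.

This gives Eq. (5). The ground-state energy therefore converges when $N_F\ge0$, and by Eq. (3) it diverges when $N_F<0$.

Tiling space with fixed boxes now yields $\limsup e_g\le e_\infty$. For the converse it suffices to show $\limsup P_g\le P_\infty$. We cut a large system into fixed boxes at a cost that is uniform in $g$.

**Transverse cuts.** Remove the off-diagonal hopping between columns of $M\times M$ tubes. Averaged over translations of the columns, the removed operator is bounded by $4t(N_F+2N_B)/M$. We absorb it into $\mu$ and $\nu$.

**Axial cuts.** In each column, choose windows of length $w=\alpha L_0$ at spacing $L_0$, with $0<\alpha<1$. For $u$ in a window, let $D(u)$ be the distance from $u$ to the nearest atomic $z$ coordinate in that column, or to the nearest end of the window if that is closer. Set $\chi_u=D(u)/\|D\|_{L^2}$, so that $\int\chi_u^2\,du=1$.

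The function $\chi_u$ is symmetric in the atoms and commutes with the hopping. It vanishes when any atom is at $u$. Multiplying a state by $\chi_u$ thus inserts a hard wall at $u$.

Integration by parts (the IMS localization formula) shows that the energy averaged over $u$ rises by the expectation of

$$
\sum_i\int|\partial_{z_i}\chi_u|^2du\le\frac{w}{\|D\|^2}\le\frac{12(N_w+1)^2}{w^2},
$$

where $N_w$ is the number of atoms in the window. The first inequality holds because each $u$ has at most one nearest atom. The second holds because $\|D\|^2$ is the sum of the cubed gaps divided by 12.

Applying this in all windows produces segments of length at most $(1+\alpha)L_0$. A segment with $N$ atoms is charged at most a constant times $(N^2+1)/w^2$. By Eq. (3), its grand potential is at least $c'N^3/(M^4L_0^2)-C'N$, with constants independent of $g$ and $L_0$.

Segments with $N>C''L_0$ therefore contribute positively, even after the charge. For the others the charge is bounded independently of $L_0$. They involve finitely many sectors, to which the fixed-box result applies after we lengthen the segment to $(1+\alpha)L_0$. Thus

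$$
\limsup_{g\to\infty}P_g(\mu,\nu)\le(1+\alpha)P_\infty\Big(\mu+\frac{4t}M,\nu+\frac{8t}M\Big)+\frac{C_{M,\alpha}}{L_0}.
$$

Let $L_0\to\infty$, then $\alpha\to0$ and $M\to\infty$. ∎

### C. Stability analysis

We now bound the energy of every state of $H_\infty$ from below. The pressures of the two pure phases are

$$
P_F(\mu)=\int\frac{d^3k}{(2\pi)^3}(\mu-\epsilon_{\mathbf k})_+\simeq\frac{\mu^{5/2}}{15\pi^2t},\qquad P_B(\nu)=\frac{2\sqrt2}{3\pi}\nu^{3/2}.\tag{6}
$$

Define $\nu_c(\mu)$ by $P_B(\nu_c)=P_F(\mu)\equiv P$.

In this subsection we rescale $z$ and the energy so that $t=1$. We take $\mu>0$ small and abbreviate $\nu=\nu_c\asymp\mu^{5/3}$. Here $C$ denotes absolute constants, and $\asymp$ means equality up to such factors. We choose

$$
\delta=\mu^{1/24},\qquad b^3\asymp\delta^{-1},\qquad \ell^3\asymp\delta^2/\mu,\qquad R=\nu^{-1/2},
$$

with $b$ and $\ell$ integers. Note that $\mu\nu^{-1/2}\asymp\delta^4$.

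Let $\Lambda$ be a union of cubes of side $\ell$. For a configuration of $N=N_B$ pairs, we use the following terms:

- A pair is *isolated* if no other pair lies within distance $b$ in the maximum norm.
- $N'$ is the number of pairs that are not isolated.
- $\tilde\Omega$ is the union of the cubes that contain a pair.
- $\Omega$ is the union of the cubes that contain an isolated pair.

Finally, $T$ is the expectation of the first term of Eq. (5), and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

**Lemma 1.** *In every state, and for $\nu/2\le\nu'\le2\nu$,*

$$
\mu\langle N'\rangle\le C\delta(\nu N+T),\tag{7}
$$

$$
\nu'N\le(1+C\delta)\big[T+P_B(\nu')\langle|\tilde\Omega|\rangle\big].\tag{8}
$$

*Proof.* Divide the tubes into intervals $I$ of length $L$. Filling the Neumann levels of $I$ shows that its $N_I$ pairs have kinetic energy at least $(\pi^2/2L^2)\sum_{j<N_I}j^2$. Hence

$$
\sum_I\langle(N_I-1)_+\rangle\le CL^2T,\qquad\sum_I\langle N_I^3\rangle\le C(N+L^2T).\tag{9}
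$$

For Eq. (7), take $L=R$. Freeze all coordinates except that of one pair in $I$, and call the resulting function $\phi$. This pair fails to be isolated on a subset of $I$ of length at most $2bK$, where $K$ counts the other pairs in the $Cb^2$ nearby intervals.

Since $\sup_I|\phi|^2\le\int_I(|\phi|^2/R+2|\phi\phi'|)$, the weight of that subset is at most

$$
4b\int_I\big(K^2|\phi|^2/R+R|\phi'|^2\big).
$$

Sum over the pairs, and use $N_IN_{I'}^2\le N_I^3+N_{I'}^3$ and Eq. (9). This gives $\langle N'\rangle\le Cb^5(N/R+RT)$. Equation (7) follows because $b^5\mu\nu^{-1/2}\le C\delta$.

For Eq. (8), fix a tube $r$ and freeze all coordinates except those of its pairs. Let $\gamma$ be their conditional one-body density matrix, so that $0\le\gamma\le1$. Let $\Omega_r$ be the part of the tube lying in cubes that contain a pair of another tube. This set depends only on the frozen coordinates.

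Put $W_B=(\nu'-k_z^2/2)_+$. Inserting $1=1_{\Omega_r}+1_{\Omega_r^c}$ gives

$$
\|W_B^{1/2}\gamma^{1/2}\|_2\le\big[P_B(\nu')|\Omega_r|\big]^{1/2}+\big[\nu'\,\mathrm{Tr}\,1_{\Omega_r^c}\gamma\big]^{1/2}.
$$

Consequently,

$$
\mathrm{Tr}(\nu'-k_z^2/2)\gamma\le(1+\delta)P_B(\nu')|\Omega_r|+(1+\delta^{-1})\nu'\,\mathrm{Tr}\,1_{\Omega_r^c}\gamma .
$$

We have $\sum_r|\Omega_r|\le|\tilde\Omega|$. A pair outside $\Omega_r$ shares its cube only with pairs of its own tube. By Eq. (9) with $L=\ell$, the mean number of such pairs is at most $\langle|\tilde\Omega|\rangle/\ell^3+C\ell^2T$.

Now average and sum over $r$. Equation (8) follows from $\nu/(\delta\ell^3)\asymp\delta P$ and $\nu\ell^2/\delta\le C\delta$. ∎

Next, freeze the pair positions $Y$. In terms of $s_rc_r$, the unpaired atoms are free fermions with a one-body Hamiltonian $h_Y$. Its quadratic form is the free one, but its wave functions obey $\psi(Y_a+)=-\psi(Y_a-)$ at each pair.

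These sign changes are not a repulsive potential. For example, a plane of aligned pairs, one in each tube, can be gauged away. An isolated pair does repel the atoms, as the next lemma quantifies.

**Lemma 2.** *For every configuration of distinct pair positions,*

$$
\mathrm{Tr}(\mu+\mu1_\Omega-h_Y)_+\le P|\Lambda|-(1-C\delta)P|\Omega|+C\delta\nu N+2\mu N'.\tag{10}
$$

*Proof.* **Removal of non-isolated pairs.** Requiring $\psi$ to vanish at these pairs imposes $N'$ linear conditions. On that subspace their sign changes have no effect. By the min-max principle, deleting these pairs lowers the trace by at most $2\mu N'$. We therefore keep only the isolated pairs, and extend all functions by zero to $\mathbb Z^2\times\mathbb R$.

**Local repulsion.** For a cube $Q$ of integer side $L$ and points $x,y\in Q$,

$$
|v(x)-v(y)|^2\le C\int_Q|\nabla v|^2,\tag{11}
$$

where $\nabla$ consists of two lattice differences and $\partial_z$. To see this, expand $v$ in Neumann modes. They are bounded by $CL^{-3/2}$ and have eigenvalues at least $|\mathbf n|^2/(CL^2)$, with $\mathbf n\in\{0,\dots,L-1\}^2\times\mathbb N_0$. Then use the Cauchy-Schwarz inequality and $\sum_{\mathbf n\ne0}|\mathbf n|^{-2}\le CL$.

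Let $j_a=2\psi(Y_a+)$ be the jump at pair $a$, and put $|j|^2=\sum_a|j_a|^2$. As distributions,

$$
\nabla\psi=F+\hat zJ,\qquad J=\sum_aj_a\delta_{Y_a},\qquad\langle\psi,h_Y\psi\rangle=\|F\|^2,
$$

where $\delta_{Y_a}$ is the point mass at the pair.

Let $U_a$ consist of the points within axial distance 1 of pair $a$, in its tube $r$ and in the adjacent tube $r'=r+\hat x$. Since the pair is isolated, $\psi_{r'}$ is continuous there. Hence $j_a$ is also the jump of $\psi_r-\psi_{r'}$.

On either side of the pair, this difference and its derivative are controlled by $F$. The one-dimensional Sobolev inequality then gives $|j_a|^2\le C\int_{U_a}|F|^2$.

The function $|\psi|$ is continuous, equals $|j_a|/2$ at pair $a$, and satisfies $|\nabla|\psi||\le|F|$. Applying Eq. (11) to it in each cube of $\Omega$, we obtain

$$
S\equiv|j|^2+\ell^{-3}\int_\Omega|\psi|^2\le C\int_{\Omega^*}|F|^2 ,\tag{12}
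$$

where $\Omega^*=\Omega\cup\bigcup_aU_a$ and $|\Omega^*|\le|\Omega|+4N$.

**Separation of momenta.** We must use Eq. (12) while keeping the full kinetic energy of the Fermi sea. Equation (11), applied in disjoint cubes of side $\lfloor b/2\rfloor$ around the pairs, gives

$$
\sum_a|v(Y_a)|^2\le C\|\nabla v\|^2+C\delta\|v\|^2\le C\frac\delta\mu\langle v,(\epsilon+\mu)v\rangle .
$$

By duality,

$$
\mu\langle J,(\epsilon+\mu)^{-1}J\rangle\le C\delta|j|^2.\tag{13}
$$

Let $\Pi$ project onto $\epsilon_{\mathbf k}\le4\mu$, and put $u=\Pi\psi$ and $\Pi^\perp=1-\Pi$. In Fourier space, $\epsilon|\hat\psi|^2\le2|\hat F|^2+2|\hat J|^2$. With Eq. (13), this yields

$$
\mu\|\Pi^\perp\psi\|^2\le\tfrac12\|\Pi^\perp F\|^2+C\delta|j|^2.
$$

Expanding the square of $\Pi F=\nabla u-\hat z\Pi J$ gives

$$
\|\Pi F\|^2\ge\|\nabla u\|^2-\delta|j|^2-\delta^{-1}\sum_a|\partial_zu(Y_a)|^2 .
$$

With $W=(\mu-\epsilon)_+$, the last two inequalities combine to

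$$
\langle\psi,(h_Y-\mu)\psi\rangle\ge-\langle\psi,W\psi\rangle+\tfrac12\|\Pi^\perp F\|^2-C_0\delta|j|^2-\delta^{-1}\sum_a|\partial_zu(Y_a)|^2.\tag{14}
$$

Now insert $F=\Pi^\perp F+\nabla u-\hat z\Pi J$ into Eq. (12). By Eq. (13), $\|\Pi J\|^2\le C\delta|j|^2$, which can be absorbed on the left for small $\delta$. Hence

$$
S\le C_1\Big(\|\Pi^\perp F\|^2+\int_{\Omega^*}|\nabla u|^2\Big).
$$

Multiply this by $C_0\delta$ and use it in Eq. (14), taking $C_0C_1\delta\le\frac12$. The result is

$$
h_Y-\mu-\mu1_\Omega\ge-W+V_0\,1_\Omega-\mathcal R,\qquad V_0=C_0\delta\ell^{-3}-\mu\asymp\mu/\delta .\tag{15}
$$

The remainder is the nonnegative form

$$
\langle\psi,\mathcal R\psi\rangle=C\delta\int_{\Omega^*}|\nabla u|^2+\delta^{-1}\sum_a|\partial_zu(Y_a)|^2 .
$$

Since $\int_{\epsilon\le4\mu}\epsilon\,d^3k\le C\mu^{5/2}$, its trace satisfies

$$
\mathrm{Tr}\,\mathcal R\le C\mu^{5/2}(\delta|\Omega^*|+N/\delta)\le C\delta(P|\Omega|+\nu N).
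$$

**Excluded volume.** For a density matrix $0\le\gamma\le1_\Lambda$, set $X=\mathrm{Tr}\,W(1_\Lambda-\gamma)$ and $Z=\mathrm{Tr}\,1_\Omega\gamma$. Writing $1_\Omega=(1_\Lambda-\gamma)1_\Omega+\gamma1_\Omega$, we find

$$
\sqrt{P|\Omega|}=\|W^{1/2}1_\Omega\|_2\le\sqrt X+\sqrt{\mu Z}\le\sqrt{(X+V_0Z)(1+\mu/V_0)}.
$$

Therefore

$$
\mathrm{Tr}(-W+V_01_\Omega)\gamma=-P|\Lambda|+X+V_0Z\ge-P|\Lambda|+(1-C\delta)P|\Omega| .
$$

Together with Eq. (15) and the bound on $\mathrm{Tr}\,\mathcal R$, this proves Eq. (10). ∎

Let $N_F(\Omega)$ be the number of unpaired atoms in $\Omega$. By the Pauli principle, Lemma 2 bounds the energy of the atoms for each pair configuration. Average it over the configurations, and use $|\Omega|\ge|\tilde\Omega|-\ell^3N'$, $P\ell^3\le C\mu$ and Eq. (7). This gives the first inequality below. Equation (8) with $\nu'=\nu$ then gives the second.

**Proposition 2.** *For sufficiently small $\mu$, every state of $H_\infty$, with any particle numbers, obeys*

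$$
\begin{aligned}
\langle H_\infty\rangle-\mu N_F+P|\Lambda|&\ge(1-C\delta)\big[T+P\langle|\tilde\Omega|\rangle\big]-C\delta\nu_cN_B+\mu\langle N_F(\Omega)\rangle\\
&\ge(1-C\delta)\nu_cN_B+\mu\langle N_F(\Omega)\rangle .
\end{aligned}\tag{16}
$$

The error is proportional to the number of pairs and not to the volume. The bound therefore remains useful at every polarization.

## III. Results and discussions

We restore $t$, so that $\delta=(\mu/t)^{1/24}$.

### A. Population balanced case

For $p=0$, Eq. (5) describes decoupled Tonks-Girardeau gases, and $e_\infty=\pi^2n_B^3/6$ for all $t$ and $d$. The pair chemical potential tends to $\pi^2n_B^2/2$. In contrast, expanding the mean-field gap and number equations of Ref. [2] in the gap gives $\nu\simeq3gn_B$, which diverges. Those equations thus do not describe this limit.

At any $p$, $H_\infty$ conserves the pair number in each tube. Multiplying the pair field in each tube by an arbitrary phase maps ground states to ground states. In particular, uniform pairing and pairing staggered across the tubes become degenerate. The two can be distinguished in energy only by terms that vanish as $U\to-\infty$.

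### B. Population imbalanced case: closed Fermi surface

The pure phases at equal pressure have densities $n_F^*=P_F'(\mu)$ and $n_B^*=P_B'(\nu_c)$. Both increase with $\mu$, so for given densities the lever rule

$$
\frac{n_B}{n_B^*}+\frac{n_F}{n_F^*}=1\tag{17}
$$

fixes $\mu$ uniquely. The Maxwell energy is $e_M=\mu n_F+\nu_cn_B-P$. From Eq. (6), $\mu/t\le C\zeta^{2/3}$ for small $\zeta$. Hence $\delta\to0$ as $\zeta\to0$, uniformly in $p$.

**Theorem 1.** *There are absolute constants $\zeta_0>0$ and $C$ such that, for $0<\zeta<\zeta_0$ and $0\le p<1$,*

$$
e_M-C\delta\,\nu_cn_B\le\lim_{U\to-\infty}e_g(n_B,n_F)\le e_M .\tag{18}
$$

*Moreover, up to terms $o(|\Lambda|)$, every ground state of $H_\infty$ satisfies*

$$
\langle N'\rangle\le C\delta N_B,\qquad\langle|\Omega|\rangle=\big[1+O(\sqrt\delta)\big]\frac{N_B}{n_B^*},\qquad\langle N_F(\Omega)\rangle\le C\delta\,n_F^*\langle|\Omega|\rangle .\tag{19}
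$$

*Proof.* Put the pairs in the upper fraction $x=n_B/n_B^*$ of every tube, and the unpaired atoms in the rest. Then $s_r=1$ wherever there are unpaired atoms, and the energy density is $e_M$. The lower bound in Eq. (18) follows from Eq. (16). Proposition 1 identifies $e_\infty$ with the limit of $e_g$.

In a ground state, the left side of Eq. (16) is thus at most $\nu_cN_B+o(|\Lambda|)$. Write $A=\langle|\tilde\Omega|\rangle$ and drop terms $o(|\Lambda|)$. Then

$$
\mu\langle N_F(\Omega)\rangle\le C\delta\nu_cN_B,\qquad T+PA\le(1+C\delta)\nu_cN_B .
$$

Insert the second bound into Eq. (8) with $\nu'=(1\pm\sqrt\delta)\nu_c$. Since $P_B(\nu')=P\pm\sqrt\delta\,\nu_cn_B^*+O(\delta P)$, we obtain

$$
\pm\sqrt\delta\,(N_B-n_B^*A)\le C\delta N_B .
$$

Hence $A=[1+O(\sqrt\delta)]N_B/n_B^*$.

Equation (7) gives $\mu\langle N'\rangle\le C\delta\nu_cN_B$. This bounds $\langle N'\rangle$, and it shows that $A-\langle|\Omega|\rangle\le\ell^3\langle N'\rangle\le C\delta A$. The last statement in Eq. (19) follows from $\nu_c/\mu\asymp n_F^*/n_B^*$. ∎

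Equation (19) describes the ground state directly. Almost all pairs lie in a region $\Omega$ whose volume obeys the lever rule, and the unpaired atoms are expelled from it.

The density of unpaired atoms in $\Omega$, divided by their mean density, is at most $C\delta/(1-x)$. For $x\le\frac12$ this is $O(\delta)$. For $x>\frac12$ we have $\mu/t\le C\zeta^{6/5}$, and the ratio is at most $C\zeta^{17/20}/p$.

The two components therefore segregate as $\zeta\to0$ whenever $p\gg\zeta^{17/20}$. In this range no pSF, PDW or FFLO state in which the unpaired atoms overlap the pairs is a ground state of $H_\infty$.

To leading order, Eq. (6) gives the coexistence conditions

$$
\nu_c=\frac{\mu^{5/3}}{(10\sqrt2\,\pi t)^{2/3}},\qquad n_B^{*3}=\frac{6}{5\pi^2}(6\pi^2t)^{2/3}\,n_F^{*5/3}.\tag{20}
$$

Equation (16) also shows that $P_\infty(\mu,\nu)=P_F(\mu)$ *exactly* for $\nu\le(1-C\delta)\nu_c$. For $\nu>\nu_c$, the paired phase has a higher pressure than the Fermi gas. The boundary of the fully polarized phase thus lies between $(1-C\delta)\nu_c$ and $\nu_c$.

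At fixed $0<p<1$, the pairs collect into a volume fraction $x\propto\zeta^{4/9}$. Let $e_F$ be the energy density of the ideal Fermi gas. As $\zeta\to0$, Eq. (18) becomes

$$
\lim_{U\to-\infty}e_g=e_F(n_F)+\frac{(6\pi^2t\,n_F)^{10/9}}{(10\sqrt2\,\pi t)^{2/3}}\,n_B\,[1+o(1)] .\tag{21}
$$

Each pair thus costs an energy proportional to $n_F^{10/9}$. This is parametrically below the cost linear in $n_F$ that a homogeneous Bose-Fermi mixture would have.

### C. Population imbalanced case: open Fermi surface

**Theorem 2.** *At all densities, with $e_0$ given by Eq. (2),*

$$
e_0\le\lim_{U\to-\infty}e_g\le e_0+4tn_F .\tag{22}
$$

*If two phases of $H_\infty$ coexist, the means $\bar n$ and differences $\Delta n$ of their densities obey*

$$
\bar n_B(\Delta n_B)^2+2\bar n_F(\Delta n_F)^2\le\frac{32t}{\pi^2}\bar n_F .\tag{23}
$$

*Proof.* The last term of Eq. (5) is nonnegative. In a product of single-tube ground states, its expectation is $4tN_F$. With Proposition 1, this gives Eq. (22).

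The function $e_\infty$ is affine between coexisting densities. By Eq. (22), the mean of $e_0$ at the two ends can then exceed its midpoint value by at most $4t\bar n_F$. From Eq. (2), this excess equals $\frac{\pi^2}8\bar n_B(\Delta n_B)^2+\frac{\pi^2}4\bar n_F(\Delta n_F)^2$. ∎

In particular, $|\Delta n_F|\le4\sqrt t/\pi$. Separation into a balanced phase and a polarized phase is therefore impossible once $p\zeta>4/\pi$. At fixed $0<p<1$, both relative density jumps are $O(1/\zeta)$ as $\zeta\to\infty$.

Reference [2] finds no stable homogeneous polarized solution for an open Fermi surface. Theorem 2 shows that for $\zeta\gg1$ this instability does not lead to appreciable phase separation in the strong-coupling limit.

## IV. Conclusions

In summary, we have obtained the strong-coupling Hamiltonian of a Fermi gas in a 2DOL at arbitrary hopping, and determined its ground-state energy asymptotically at low and high density. For a small, closed Fermi surface, the gas segregates into a Tonks-Girardeau gas of pairs and an ideal Fermi gas, with the coexistence law (20). For a widely open Fermi surface, the relative density jumps vanish. This settles the question of phase separation left open in Ref. [2] at both ends of the strong-coupling edge of the phase diagram.

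The scope of these results is limited in three ways. First, they concern the limit $U\to-\infty$, with no rate of convergence, and do not exclude a pSF at moderate coupling. Second, Theorem 1 is asymptotic in $\zeta$. It does not fix the size of the segregated domains, or prove a strict discontinuity at nonzero $\zeta$. Third, the ground state at $\zeta\sim1$ and the type of order at $\zeta\gg1$ remain open. Equation (5) provides a model with one dimensionless coupling in which to study both.

## References

[1] Y.-A. Liao *et al.*, Nature **467**, 567 (2010); M. C. Revelle *et al.*, Phys. Rev. Lett. **117**, 235301 (2016).

[2] L. Sun and Q. Chen, arXiv:2205.04045.

[3] M. M. Parish, S. K. Baur, E. J. Mueller, and D. A. Huse, Phys. Rev. Lett. **99**, 250403 (2007); B. Sundar, J. A. Fry, M. C. Revelle, R. G. Hulet, and K. R. A. Hazzard, arXiv:2005.01826.

[4] E. Zhao and W. V. Liu, arXiv:0804.4461.

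[5] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); Phys. Rev. **168**, 1920 (1968).

[6] X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[7] N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan, J. Phys. A **39**, 1073 (2006).

[8] T. G. Backert *et al.*, arXiv:2412.05915.

[9] E. Malatsetxebarria, F. M. Marchetti, and M. A. Cazalilla, arXiv:1304.6303.

[10] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).

[11] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Phys. Rev. Lett. **88**, 106401 (2002); see also D. Ueltschi, arXiv:math-ph/0311049.

[12] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[13] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).
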